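\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mv}{M_{\mathrm{v}}}
\newcommand{\Mb}{M_{\mathrm{b}}}

\begin{document}
\title{Visible Quantum Identification over\\ Memoryless Quantum Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In quantum identification, a sender encodes a pure state $\psi$, and a receiver interested in any pure state $\varphi$ must simulate the measurement that tests $\psi$ against $\varphi$. Hayden and Winter found the capacity for a blind sender, who holds one copy of $\psi$. We study the visible problem, in which the sender knows $\psi$ and may encode it in any nonlinear way. Its capacity was known only for special channels. We determine it for every finite-dimensional channel of positive quantum capacity, and for every channel assisted by noiseless qubits at any positive rate. It equals the blind capacity, and a strong converse holds at every nontrivial error level. We also obtain a single-letter formula for the erasure channel at every erasure probability other than $1/2$. Finally, we exhibit a channel of zero quantum capacity whose visible capacity exceeds both its blind and its classical capacity. The converse expurgates the code to a Gaussian family with a well-spread linear response, and converts this response into a channel input by a truncation to low Hamming weight.
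\end{abstract}

\section{Introduction}

A receiver in Shannon's transmission problem must reconstruct the message. A receiver in the identification problem of Ahlswede and Dueck~\cite{AD} only has to decide whether the message is the one it cares about. L\"ober~\cite{Loeber} took this problem to quantum channels, and Winter~\cite{W04} made the messages quantum as well. In \emph{quantum identification} the message is a unit vector $\psi\in\CC^M$, and the receiver interested in $\varphi$ should say ``yes'' with probability close to $|\langle\varphi|\psi\rangle|^2$. The rate over $n$ channel uses is $(\log M)/n$. There are two kinds of sender.
\begin{itemize}
\item A \emph{blind} sender is handed one copy of $\psi$, so her encoder is a quantum channel.
\item A \emph{visible} sender knows $\psi$, as the sender of a classical message does, so her encoder is an arbitrary function.
\end{itemize}
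Both capacities of a noiseless qubit equal two bits~\cite{W04}. Hayden and Winter~\cite{HW} determined the blind capacity of every channel. It is the regularized maximum of the mutual information over inputs of positive coherent information.

No comparable formula has been available for the visible capacity; see the survey~\cite{W13}. The converse of~\cite{HW} uses the linearity of the encoder, and its conclusion can fail without it. A classical channel has blind capacity zero, yet a visible sender can use it through the inner-product protocol of Kremer, Nisan and Ron~\cite{KNR}. The upper bounds known to us are inherited from the identification of classical messages, since a visible code of dimension $M$ identifies $e^{\Omega(M)}$ nearly orthogonal vectors. Such bounds were proved by Atif, Pradhan and Winter~\cite{APW}, by Ye, Bergh and Datta~\cite{YBD}, and by Singh~\cite{S1,S2}. The closest to the present work is~\cite{S2}, which shows that the entanglement-assisted capacity $C_E$ is a strong converse bound. Together with~\cite{HW}, this settles the low-noise channels whose blind capacity already equals $C_E$. Three questions remain for noisier channels: (i) \emph{What is the visible capacity?} (ii) \emph{When does knowing the state help the sender?} (iii) \emph{Does a fixed positive error allow a higher rate?}

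Our answers are the following.
\begin{itemize}
\item If the channel has positive quantum capacity, or is assisted by noiseless qubits at any positive rate, the visible capacity is given by the Hayden--Winter formula. Knowing the state does not raise the rate, and neither does any error below the trivial level $1/2$.
\item Our converse holds for all channels, and it also settles some of zero quantum capacity. An erasure channel that delivers a $d$-level system with probability $q<1/2$ has visible capacity $q\log d$, which is half of the bound $C_E$.
\item For channels of zero quantum capacity, the visible capacity is not always the larger of the blind and classical capacities.
\end{itemize}
We do not obtain a formula for all unassisted channels of zero quantum capacity.

The converse resembles in outline the one that Zhang and Tan~\cite{ZT} gave for covert identification, itself a refinement of Han and Verd\'u's~\cite{HV}. They discard most messages to obtain a subcode with a uniform property, truncate to Hamming weight $O(\sqrt n)$, and then apply a one-shot bound whose auxiliary output distribution can be chosen freely. (That freedom is also central in~\cite{Wat}.) These three moves have loose analogues here, though each uses a different tool.
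\begin{itemize}
\item \emph{Expurgation.} We keep only a Gaussian cloud of messages, on which the code responds linearly in many directions. The cloud is located by doubling the variables, a device from the theory of viscosity solutions~\cite{CIL}.
\item \emph{Truncation.} The response defines a vector that need not be a possible channel output. We repair it with an operator whose terms each act on $O(\sqrt n\log n)$ channel uses. This is the Chebyshev approximation of the AND function~\cite{NS}, familiar from area laws~\cite{ALV}. As we recall, it has also been applied to the Stinespring projector in recent strong converse arguments for quantum transmission, and we claim no novelty for it.
\item \emph{Auxiliary state.} The repaired vector is compared with a suitably chosen state of the environment. The resulting entropy bound replaces the counting of types.
\end{itemize}

Section~\ref{sec:pre} collects notation and known results, and Section~\ref{sec:model} states the problem and our theorems. Achievability is proved in Section~\ref{sec:ach} and the converse in Section~\ref{sec:conv}. Section~\ref{sec:end} lists what remains open.

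\section{Preliminaries}\label{sec:pre}

All systems are finite-dimensional, $|A|$ is the dimension of $A$, and logarithms are natural. We write $H$, $I$ and $\DD$ for von Neumann entropy, mutual information and relative entropy. For a vector $\Theta$, not necessarily normalized, $\Theta_K$ is the marginal of $|\Theta\rangle\langle\Theta|$ on $K$. The classical and quantum capacities of a channel $\N$ are $C(\N)$ and $Q(\N)$. We have $Q(\N)>0$ if and only if some input to some $\N^{\otimes k}$, with reference system $K$, gives $H(K|B^k)<0$~\cite{Dev}.

We use two standard facts on conditional entropy. First, for any states $\omega_{KS}$ and $\sigma_S$,
\begin{equation}\label{eq:aux}
\omega_{KS}\le c\,\one_K\otimes\sigma_S\quad\Longrightarrow\quad H(K|S)_\omega\ge-\log c .
\end{equation}
Second, if $\frac12\|\omega-\omega'\|_1\le t\le1$, then by~\cite{W16}
\begin{equation}\label{eq:afw}
|H(K|S)_\omega-H(K|S)_{\omega'}|\le 2t\log|K|+2\log2 .
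\end{equation}

\begin{lemma}[Bernstein's inequality, see~\cite{Ver}]\label{lem:bern}
There is an absolute constant $c_0>0$ such that the mean of $J$ independent copies of a random variable $X\ge0$ with $\E e^{X/2}\le2$ deviates from $\E X$ by more than $\theta\in(0,1)$ with probability at most $2e^{-c_0\theta^2J}$.
\end{lemma}

\section{Problem Setting, Main Results, and Proof Sketches}\label{sec:model}

Let $\N$ be a channel from $A$ to $B$ with Stinespring isometry $V:A\to BE$. In addition to $n$ uses of $\N$, the sender may send a noiseless quantum system $L$ of dimension $\lfloor e^{nr}\rfloor$, where $r\ge0$. The unassisted problem is the case $r=0$. Put $\T\triangleq\N^{\otimes n}\otimes\id_L$.

\begin{definition}[Quantum identification codes]
A \emph{visible code} of dimension $M$ and error $\varepsilon$ assigns to each unit vector $\psi\in\CC^M$ a state $\rho_\psi$ on $A^nL$ and an operator $0\le D_\psi\le\one$ on $B^nL$ such that
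\[
\big|\tr[D_\varphi\T(\rho_\psi)]-|\langle\varphi|\psi\rangle|^2\big|\le\varepsilon\quad\text{for all }\psi,\varphi .
\]
The code is \emph{blind} if $\rho_\psi=\mathcal E(|\psi\rangle\langle\psi|)$ for a channel $\mathcal E$.
\end{definition}

\begin{remark}
No continuity or measurability in $\psi$ is assumed. For $\varepsilon\ge1/2$ the choice $D_\varphi=\one/2$ works in every dimension.
\end{remark}

\begin{definition}[Capacities]
Let $\Mv(n,\varepsilon,r)$ and $\Mb(n,\varepsilon,r)$ be the largest dimensions of visible and blind codes. The \emph{visible capacity} is $\lim_{\varepsilon\downarrow0}\liminf_n\frac1n\log\Mv(n,\varepsilon,r)$, and the \emph{blind capacity} is defined likewise from $\Mb$.
\end{definition}

Define
\begin{equation}\label{eq:F}
F(r)\triangleq\sup\Big\{\tfrac1kI(K;B^k)_\omega\;:\;H(K|B^k)_\omega<kr\Big\},
\end{equation}
where $\omega=(\id_K\otimes\N^{\otimes k})(\rho)$ and the supremum runs over $k\ge1$, systems $K$ and states $\rho$ on $KA^k$. An empty supremum is zero. The function $F$ is nondecreasing and at most $2\log|B|$.

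\subsection*{Main result: The visible identification capacity}

\begin{theorem}\label{thm:main}
Let $\N$ be any channel, $r\ge0$ and $0<\varepsilon<1/2$.
\begin{enumerate}
\item[(a)] There is a constant $c$ such that, with $\Delta_n=c\sqrt n\log^2n$ and for all large $n$,
\[
\log\Mv(n,\varepsilon,r)\le nF(r+\Delta_n/n)+2nr+2\Delta_n .
\]
\item[(b)] If $Q(\N)>0$ or $r>0$, then
\[
\lim_{n\to\infty}\frac{\log\Mv(n,\varepsilon,r)}{n}=\lim_{n\to\infty}\frac{\log\Mb(n,\varepsilon,r)}{n}=F(r)+2r .
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:er}
Let $\N$ deliver a $d$-level system with probability $q$ and an erasure flag otherwise. For all $r\ge0$ and $0<\varepsilon<1/2$,
\[
\lim_{n\to\infty}\frac{\log\Mv(n,\varepsilon,r)}{n}=
\begin{cases}
2q\log d+2r,&q>1/2,\\[2pt]
q\log d+q\min\big\{\log d,\frac{r}{1-2q}\big\}+2r,&q<1/2.
\end{cases}
\]
\end{corollary}

\begin{theorem}\label{thm:ex}
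There is an antidegradable channel whose unassisted visible capacity is at least $4$ bits, while its classical capacity is at most $11/3$ bits and its blind capacity is zero.
\end{theorem}

We add three comments.
\begin{enumerate}
\item The number $F(0)$ is the blind capacity of~\cite{HW}, by Lemmas~\ref{lem:HW} and~\ref{lem:ach} below. So part (b) includes a strong converse for that capacity when $Q(\N)>0$.
\item The improvement on $C_E$ is strict even when $Q(\N)>0$. Take a noiseless qubit in parallel with the erasure channel with $d=16$ and $q=1/4$. Corollary~\ref{cor:er} with $r=\log2$ gives $3.5$ bits, whereas $C_E$ is $4$ bits.
\item The unassisted visible capacity of the erasure channel doubles as $q$ crosses $1/2$.
\end{enumerate}

\subsection*{Proof sketch of achievability}
The rate $F(r)+2r$ follows from the blind coding theorem, applied to a block of uses. A visible sender can also describe a random low-dimensional projection of $\psi$ with classical bits. Only $O(M)$ projections are needed, so she reaches the rate $C(\N)$. For Theorem~\ref{thm:ex} she sends two copies of $\psi$, through a channel on which the failure of one copy forces the success of the other.

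\subsection*{Proof sketch of converse}
Index messages and receivers by points of $\RR^{M-1}$. Independent Gaussian points are mostly rejected and nearby points are mostly accepted. Along the heat flow between these two situations, the derivatives of the encoder and the decoder must be correlated somewhere. The correlation cannot sit in a few directions, because a disagreement in a few directions barely changes the overlap.

Let $Y_a$ be the derivatives of the decoder, and let $\Psi$ purify the average output. The vector $\sum_a|a\rangle_K\otimes Y_a\Psi$ has $H(K)\gtrsim\log M$ and $H(K|B^nL)\lesssim0$, which is what~\eqref{eq:F} asks for. It need not be a channel output, but a fraction $\Omega(1/n)$ of its weight lies in the range of $V^{\otimes n}$. Projecting onto that range preserves both entropy bounds up to $o(n)$.

\section{Achievability}\label{sec:ach}

\subsection{Blind codes}

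\begin{lemma}[Hayden and Winter~\cite{HW}]\label{lem:HW}
Suppose that a pure state of a reference $K$ and the input of a channel gives an output with $H(K|B)<0$. Then every rate below $I(K;B)$ is achieved on that channel by unassisted blind codes with vanishing error. The unassisted blind capacity is the regularization of the supremum of these rates, and is zero if no tensor power admits such a state.
\end{lemma}

\begin{lemma}\label{lem:ach}
The blind capacity is at least $F(r)+2r$.
\end{lemma}
\begin{proof}
If no state is admissible in~\eqref{eq:F}, then $r=0$ and there is nothing to prove. Otherwise take an admissible $\rho$ on $KA^k$. After passing to a tensor power, we may assume that $k$ is as large as we like and that $\ell=\lfloor e^{kr}\rfloor$ satisfies $\log\ell>H(K|B^k)$. Purify $\rho$ with a system $R$. Feed this purification, together with half of a maximally entangled state of rank $\ell$, to the channel $(\N^{\otimes k}\circ\tr_R)\otimes\id_\ell$. The conditional entropy is $H(K|B^k)-\log\ell<0$, and the mutual information is $I(K;B^k)+2\log\ell$. Apply Lemma~\ref{lem:HW}, absorb $\tr_R$ into the encoder, and let $k\to\infty$.
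\end{proof}

\subsection{Visible codes from sampled projections}

Fix $\theta\in(0,1/10)$ and a $\theta$-net $\mathcal P$ of the unit sphere of $\CC^M$ with at most $(3/\theta)^{2M}$ points. Rounding $\psi$ and $\varphi$ to $\mathcal P$ changes $|\langle\varphi|\psi\rangle|^2$ by at most $4\theta$, so it suffices to build codes on $\mathcal P$.

\begin{lemma}\label{lem:samp}
There are an integer $\ell$, a map $z\mapsto[z]$ from $\CC^\ell$ to a finite subset of $\CC^\ell$, and $c_1>0$, all depending only on $\theta$, with the following property. Let $M\le c_1J$, and let $G_1,\dots,G_J$ be independent $\ell\times M$ matrices with independent complex Gaussian entries of mean zero and variance $1/\ell$. With probability at least $1-6e^{-c_1J}$, all $\psi,\varphi\in\mathcal P$ satisfy
\begin{align}
\Big|\frac1J\sum_j\min\big\{1,|\langle G_j\varphi|[G_j\psi]\rangle|^2\big\}-|\langle\varphi|\psi\rangle|^2\Big|&\le8\theta,\label{eq:s1}\\
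\Big|\frac1J\sum_j\frac{|\langle G_j\varphi|G_j\psi\rangle|^2}{\|G_j\varphi\|^2}-|\langle\varphi|\psi\rangle|^2\Big|\le2\theta,\qquad
\Big|\frac1J\sum_j\|G_j\psi\|^2-1\Big|&\le\theta.\label{eq:s2}
\end{align}
\end{lemma}
The proof is in Appendix~\ref{app:samp}. The next lemma is known~\cite{KNR,W13}; we include the short argument.

\begin{lemma}\label{lem:cl}
The unassisted visible capacity is at least $C(\N)$.
\end{lemma}
\begin{proof}
For large $M$, fix $J=\lceil M/c_1\rceil$ matrices satisfying~\eqref{eq:s1}. The sender draws $j$ uniformly and sends $(j,[G_j\psi])$ with a transmission code of maximal error $\theta$. This pair takes $O_\theta(M)$ values. The receiver accepts with the probability given by the $j$th term of~\eqref{eq:s1}. The total error is at most $13\theta$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ex}}

Let $\mathcal M$ measure a qubit in a uniformly random Pauli basis and output the basis and the result. Let $\mathcal S$ take two qubits and output one of them, chosen by a fair coin, along with the coin. Put $\N=\mathcal M^{\otimes8}\otimes\mathcal S$.

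The environment of $\mathcal M$ has a copy of its output. The environment of $\mathcal S$ simulates $\mathcal S$ from the other qubit and the flipped coin. Hence $\N$ is antidegradable, $H(K|B^k)\ge0$ for all inputs, and the blind capacity is zero by Lemma~\ref{lem:HW}.

A $\pm1$ variable of mean $x$ has at least $1-x^2$ bits of entropy, and a Bloch vector has length at most one. So the Holevo information of $\mathcal M$ is at most $1/3$ bit. That of $\mathcal S^{\otimes n}$ is at most $n$ bits. Holevo information is additive when one factor is entanglement breaking~\cite{Shor}, so $C(\N)\le8/3+1$ bits.

We next build a visible code for $\mathcal M^{\otimes4n}\otimes\id_\ell$. Let $J=2^{4n}$ and $M=\lfloor c_1J\rfloor$. Let $\Xi:\CC^M\to\CC^J\otimes\CC^\ell$ have independent centred complex Gaussian entries of variance $1/(J\ell)$. For each of the $3^{4n}$ product Pauli bases $\{|b,j\rangle\}_{j\le J}$, the matrices $G_{b,j}=\sqrt J(\langle b,j|\otimes\one)\Xi$ have the law required in Lemma~\ref{lem:samp}. By a union bound, for large $n$ some $\Xi$ satisfies~\eqref{eq:s2} for all $b$. The sender prepares $\Xi\psi/\|\Xi\psi\|$. On seeing $(b,j)$, the receiver projects $\CC^\ell$ onto $G_{b,j}\varphi$. Given $b$, he accepts with probability equal to the ratio of the two averages in~\eqref{eq:s2}, which is within $4\theta$ of $|\langle\varphi|\psi\rangle|^2$.

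Over $\N^{\otimes n}$, the sender runs this code twice, on disjoint uses of $\mathcal M$. She encodes the first $\ell$-level system into the $n$ first inputs of $\mathcal S$ by an isometry $U$, and the second into the $n$ second inputs by the same $U$. The receiver gets complementary subsets of the two strings. The size $t$ of the larger subset is independent of the input, and $2t-n\to\infty$ in probability.

Apply a Haar-random $U$ to half of a maximally entangled state. By the decoupling theorem~\cite{ADHW}, the state of the reference and the $n-t$ missing qubits is at expected trace distance $O(\sqrt{\ell\,2^{n-2t}})$ from a product state. Since $\ell$ is fixed, Uhlmann's theorem and averaging give a $U$ for which the larger subset recovers its $\ell$-level system with expected diamond-norm error $o(1)$. The receiver uses the copy of the code to which that system belongs. The error is at most $8\theta+o(1)$, and the rate tends to $4$ bits. \hfill$\square$

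\section{Converse}\label{sec:conv}

Fix a visible code of dimension $M=m+1$ and error $\varepsilon$, and put $\gamma=1-2\varepsilon$. We may assume $m\ge8/\gamma$, since otherwise Theorem~\ref{thm:main}(a) is trivial for large $n$. Implicit constants depend only on $\N$, $r$ and $\varepsilon$. Throughout, $Z$ and $Z'$ are independent standard Gaussian vectors in $\RR^m$.

\begin{lemma}\label{lem:fam}
Let $g=\gamma/2$ and $\beta=16/\gamma$. There are a number $\lambda$ and Borel families of states $\rho(u)$ on $A^nL$ and operators $0\le D(v)\le\one$ on $B^nL$, indexed by $\RR^m$, such that $f(u,v)\triangleq\tr[D(v)\T(\rho(u))]$ satisfies
\begin{equation}\label{eq:fam}
\E f(Z,Z')\le\lambda,\qquad f(u,v)\ge\lambda+g-\frac\beta m\|u-v\|^2\quad\text{for all }u,v .
\end{equation}
\end{lemma}
\begin{proof}
Let $\psi(u)$ be the unit vector in the direction of $(\sqrt{m/\beta},u)\in\RR^{M}$. Round it in a Borel way to a finite $(\gamma/32)$-net of the sphere, and let $\rho(u)$ and $D(u)$ be the state and the test of the rounded vector. Then $f(u,v)$ is within $\varepsilon+\gamma/8$ of $\langle\psi(u)|\psi(v)\rangle^2$.

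The sine of the angle between two vectors $x,y$ is at most $\|x-y\|/\|x\|$. Hence $\langle\psi(u)|\psi(v)\rangle^2\ge1-\beta\|u-v\|^2/m$.

By symmetry, $\E|\psi(Z)\rangle\langle\psi(Z)|$ is diagonal, with one entry $p_0$ and $m$ entries $(1-p_0)/m$. Here $p_0\le\frac m\beta\E\|Z\|^{-2}=\frac{m}{\beta(m-2)}\le\gamma/8$. Therefore $\E\langle\psi(Z)|\psi(Z')\rangle^2\le p_0^2+1/m\le\gamma/4$. Both claims follow with $\lambda=\varepsilon+3\gamma/8$.
\end{proof}

From now on only~\eqref{eq:fam} is used. The next lemma discards everything except one Gaussian cloud of messages and one of receivers.

\begin{lemma}[Expurgation]\label{lem:exp}
There are $u\in\RR^m$, $s>0$, an orthonormal basis of $\RR^m$ in which $Z$ has coordinates $Z_1,\dots,Z_m$, an integer $h<m$, and Hermitian operators $(Y_a)_{h<a\le m}$ on $B^nL$ with the following properties. Put $\rho_Z=\rho(u+\sqrt sZ)$, $\bar\rho=\E\rho_Z$, $\xi_a=\E[Z_a\rho_Z]$ and $\Gamma_{ab}=\tr[\T(\bar\rho)Y_aY_b]$ for $a,b>h$. Then
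\begin{equation}\label{eq:exp}
\sum_{a>h}Y_a^2\le\one,\qquad \Gamma\le\frac{32\beta}{gm}\one,\qquad \sum_{a>h}\tr[Y_a\T(\xi_a)]\ge\frac{g^2}{32\beta}.
\end{equation}
\end{lemma}
\begin{proof}
The function $w(s,u,v)=\E f(u+\sqrt sZ,v+\sqrt sZ')$ is smooth for $s>0$ and solves the heat equation $\partial_sw=\frac12(\nabla_u^2+\nabla_v^2)w$. Let $s_0=g/(8\beta)$. On $[s_0,1]\times\RR^m\times\RR^m$ consider
\[
\Omega(s,u,v)=w(s,u,v)+\frac g2s+\frac\beta m\|u-v\|^2+\frac{g}{16m}\big(\|u\|^2+\|v\|^2\big).
\]
Since $w$ is bounded, $\Omega$ attains its minimum. By~\eqref{eq:fam}, $\Omega(1,0,0)\le\lambda+g/2$, while $\Omega(s_0,u,v)\ge\lambda+g-2\beta s_0=\lambda+3g/4$ for all $u,v$. So a minimizer $(s,u,v)$, which we now fix, has $s>s_0$. At this point $\partial_s\Omega\le0$, even if $s=1$, and the Hessian of $\Omega$ in $(u,v)$ is positive semidefinite.

Take any orthonormal basis $(e_a)$ of $\RR^m$. Write $l_a=\partial_{u_a}^2w+\partial_{v_a}^2w$ and $b_a=\partial_{u_a}\partial_{v_a}w$. The heat equation and $\partial_s\Omega\le0$ give $\sum_al_a\le-g$. Adding the Hessian inequalities in the directions $(e_a,0)$ and $(0,e_a)$, and then using the direction $(e_a,e_a)$, we get respectively
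\[
l_a\ge-\frac{4\beta}{m}-\frac{g}{4m},\qquad l_a\ge-2b_a-\frac{g}{4m}.
\]
Let $h=\lfloor gm/(16\beta)\rfloor$. Use the first bound for $a\le h$ and the second for $a>h$. This gives $-g\ge-g/4-g/4-2\sum_{a>h}b_a$, that is,
\begin{equation}\label{eq:b}
\sum_{a>h}b_a\ge g/4\qquad\text{in every orthonormal basis.}
\end{equation}

For $e\in\RR^m$ put $Y(e)=\E[\langle e,Z'\rangle D(v+\sqrt sZ')]$, and let $Y_a=Y(e_a)$. Differentiating the Gaussian density gives $b_a=s^{-1}\tr[Y_a\T(\xi_a)]$. So~\eqref{eq:b} and $s>s_0$ yield the third claim. The variables $Z'_a$ are orthonormal in $L^2$. Bessel's inequality therefore gives $\sum_{a\le m}Y_a^2\le\E D(v+\sqrt sZ')^2\le\one$, and hence the first claim.

It remains to choose the basis. Let it diagonalize the real positive semidefinite form $\mathrm{Re}\tr[\T(\bar\rho)Y(e)Y(e')]$, with eigenvalues in decreasing order. The eigenvalues sum to at most one, so those with $a>h$ are at most $1/(h+1)\le16\beta/(gm)$. Both $\Gamma$ and its complex conjugate are positive semidefinite, whence $\Gamma\le2\,\mathrm{Re}\,\Gamma$. This proves the second claim.
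\end{proof}

Let $X_a=\T^\dagger(Y_a)$ and $p=\sum_{a>h}\tr[\bar\rho X_a^2]$. We bound $p$ from below by an information argument of the kind used for random access codes~\cite{Nayak}.

\begin{lemma}\label{lem:p}
There is a constant $c_2>0$ such that $p\ge c_2/n$.
\end{lemma}
\begin{proof}
Let $I_a=\E\,\DD(\E[\rho_Z|Z_a]\,\|\,\bar\rho)$ and $\rho^{(a)}=\E[\rho_Z|Z_1,\dots,Z_a]$. Average over $Z_1,\dots,Z_{a-1}$ with $Z_a$ fixed. Independence and the joint convexity of $\DD$ give
\[
I_a\le\E\,\DD(\rho^{(a)}\|\rho^{(a-1)})=\E H(\rho^{(a-1)})-\E H(\rho^{(a)}).
\]
Hence $\sum_aI_a\le\log|A^nL|\le n(\log|A|+r)$.

Let $O_a$ be the outcome of measuring the observable $X_a$ on $\rho_Z$. Then $\E[O_aZ_a]=\tr[X_a\xi_a]$ and $\E O_a^2=\tr[\bar\rho X_a^2]$. Data processing gives $I(Z_a;O_a)\le I_a$. A law on $\RR$ with mean $\mu$ has relative entropy at least $\mu^2/2$ with respect to the standard Gaussian, so $\E(\E[Z_a|O_a])^2\le2I_a$. By the Cauchy--Schwarz inequality, $\tr[X_a\xi_a]\le\sqrt{2I_a\tr[\bar\rho X_a^2]}$. Summing over $a>h$, and using Cauchy--Schwarz once more together with~\eqref{eq:exp}, we obtain
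\[
\frac{g^2}{32\beta}\le\sum_{a>h}\tr[X_a\xi_a]\le\sqrt{2pn(\log|A|+r)} .\qedhere
\]
\end{proof}

We now construct a channel input. Let $|\bar\rho\rangle$ purify $\bar\rho$ on $A^nLR$, and put $\Psi=V^{\otimes n}|\bar\rho\rangle$ and $P=(VV^\dagger)^{\otimes n}$. Let $K$ have orthonormal basis $(|a\rangle)_{a>h}$, and define
\[
\Theta^0=\sum_{a>h}|a\rangle\otimes Y_a\Psi,\qquad
\Theta=\frac{P\Theta^0}{\sqrt p}=V^{\otimes n}\,\frac1{\sqrt p}\sum_{a>h}|a\rangle\otimes X_a|\bar\rho\rangle .
\]
The last expression shows that $\Theta$ is a unit vector on $KB^nLE^nR$, obtained by sending an input through the channel.

\begin{lemma}\label{lem:ideal}
We have $H(K)_\Theta\ge\log m-\log n-O(1)$ and $\log m=O(n)$. Moreover,
\begin{equation}\label{eq:row}
\Theta^0_{KE^nR}\le\one_K\otimes\Psi_{E^nR}.
\end{equation}
\end{lemma}
\begin{proof}
The projector $P$ does not act on $K$, so $p\,\Theta_K\le\Theta^0_K=\Gamma^{\mathsf T}$. By Lemmas~\ref{lem:exp} and~\ref{lem:p}, every eigenvalue of $\Theta_K$ is $O(n/m)$, which gives the first claim. The second follows because $\Theta_K$ has rank at most $|A^nL|^2$.

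For~\eqref{eq:row}, take any vector $x=\sum_a|a\rangle\otimes x_a$ on $KE^nR$, and let $y_a=\langle x_a|\Psi\rangle$, a vector on $B^nL$. The row operator $(Y_a)_{a>h}$ is a contraction by~\eqref{eq:exp}. Thus
\[
\langle x|\Theta^0_{KE^nR}|x\rangle=\Big\|\sum_aY_ay_a\Big\|^2\le\sum_a\|y_a\|^2=\langle x|\one_K\otimes\Psi_{E^nR}|x\rangle.\qedhere
\]
\end{proof}

To pass from $\Theta^0$ to $\Theta$ in~\eqref{eq:row}, we replace $P$ by an operator of low weight. This is the only step that uses the memorylessness of the channel. The following lemma is proved in Appendix~\ref{app:poly}.

\begin{lemma}[Truncation]\label{lem:poly}
For $n\ge2$ there is an operator $\widetilde P=\sum_j\alpha_jU_j\otimes U'_j$, with unitaries $U_j$ on $B^n$ and $U'_j$ on $E^n$, such that $\|\widetilde P-P\|\le2/n^2$ and
\[
\Lambda\triangleq\sum_j|\alpha_j|\le(1+n|B||E|)^{\lceil\sqrt n\log n\rceil}.
\]
\end{lemma}

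\begin{lemma}\label{lem:cond}
$H(K|B^nL)_\Theta\le O(\sqrt n\log^2n)$.
\end{lemma}
\begin{proof}
Let $\widetilde\Theta=\widetilde P\Theta^0$. For any vectors $z_j$, the Cauchy--Schwarz inequality shows that $z=\sum_j\alpha_jz_j$ satisfies $|z\rangle\langle z|\le\Lambda\sum_j|\alpha_j||z_j\rangle\langle z_j|$. Apply this to $z_j=(U_j\otimes U'_j)\Theta^0$ and trace out $B^nL$, which removes the $U_j$. By~\eqref{eq:row},
\[
\widetilde\Theta_{KE^nR}\le\Lambda^2\,\one_K\otimes\sigma,\qquad
\sigma\triangleq\frac1\Lambda\sum_j|\alpha_j|\,U'_j\Psi_{E^nR}U_j'^\dagger .
\]
The state $\sigma$ is our auxiliary state.

We have $\|\Theta^0\|\le1$, so $\|\widetilde\Theta-\sqrt p\,\Theta\|\le2/n^2$. By Lemma~\ref{lem:p}, for large $n$ we get $\|\widetilde\Theta\|^2\ge p/4$, and the unit vector $\Theta'=\widetilde\Theta/\|\widetilde\Theta\|$ satisfies $\|\Theta'-\Theta\|\le4/(n^2\sqrt p)\le1/n$. Now~\eqref{eq:aux} gives
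\[
H(K|E^nR)_{\Theta'}\ge-\log(4\Lambda^2/p)\ge-O(\sqrt n\log^2n).
\]
Since $\log|K|\le\log m=O(n)$, the bound~\eqref{eq:afw} shows that passing from $\Theta'$ to $\Theta$ costs $O(1)$. Finally, $\Theta$ is pure, so $H(K|B^nL)_\Theta=-H(K|E^nR)_\Theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Regard $KL$ as the reference system of an input to $\N^{\otimes n}$. Choose the constant in $\Delta_n$ large enough. For large $n$, Lemma~\ref{lem:cond} gives
\[
H(KL|B^n)_\Theta=H(K|B^nL)_\Theta+H(L|B^n)_\Theta<nr+\Delta_n .
\]
So this input is admissible for $F(r+\Delta_n/n)$. By $H(KL)\ge H(K)-\log|L|$ and Lemma~\ref{lem:ideal},
\[
nF(r+\Delta_n/n)\ge I(KL;B^n)_\Theta=H(KL)_\Theta-H(KL|B^n)_\Theta\ge\log M-2nr-2\Delta_n .
\]
This proves (a).

For (b), by (a), Lemma~\ref{lem:ach} and $\Mb\le\Mv$, it suffices to show that $F$ is right-continuous at $r$. The hypothesis provides an input whose conditional entropy per channel use is some $r_0<r$; if $r>0$, a trivial $K$ will do. Let $\mu\in(0,1)$ be rational and $0<\theta<\mu(r-r_0)$. Take copies of any input admissible for $F(r+\theta)$ on a fraction $1-\mu$ of the channel uses, and copies of the former input on the rest. The conditional entropy per use is below $(1-\mu)(r+\theta)+\mu r_0<r$. Mutual information is additive and nonnegative, so $F(r)\ge(1-\mu)F(r+\theta)$. Let $\theta\downarrow0$ and then $\mu\downarrow0$.
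\end{proof}

Corollary~\ref{cor:er} is derived in Appendix~\ref{app:er}.

\section{Concluding Remarks}\label{sec:end}

Once qubits can be sent at any positive rate, a sender who knows the state identifies it at the same rate as one who holds a single copy, at every error level below $1/2$. The following problems are left open.
\begin{itemize}
\item When $r=0$ and $Q(\N)=0$, we have shown only that the visible capacity lies between $C(\N)$ and $\lim_{r\downarrow0}F(r)$. The two bounds agree for erasure channels with $q<1/2$. Theorem~\ref{thm:ex} shows that the lower one can be loose. The erasure channel with $q=1/2$ is unresolved.
\item The capacity for identifying classical messages is at least the visible capacity, so Theorem~\ref{thm:ex} applies to it as well. Our converse does not, because a code for classical messages need not accept nearby messages as in~\eqref{eq:fam}. Whether that capacity equals $F(0)$ whenever $Q(\N)>0$ is not decided here.
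\item Formula~\eqref{eq:F} is regularized. It would be useful to find further families of channels on which it has a single-letter form.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:samp}}\label{app:samp}
Fix $\psi,\varphi\in\mathcal P$, and write $\alpha=\langle\varphi|\psi\rangle$ and $G=G_1$. Let $[z]$ be a nearest point to $z$ in a finite $\theta$-net of the ball of radius two in $\CC^\ell$. The variables $\langle G\varphi|G\psi\rangle$, $\|G\varphi\|^2$ and $\|G\psi\|^2$ have means $\alpha$, $1$ and $1$, and each has variance $1/\ell$. By Chebyshev's inequality we can choose $\ell\ge1/\theta$ so that, with probability at least $1-\theta$, both norms are at most two and the inner product is within $\theta$ of $\alpha$. On this event $\langle G\varphi|[G\psi]\rangle$ is within $3\theta$ of $\alpha$. The function $\min\{1,|z|^2\}$ is $2$-Lipschitz, so each summand in~\eqref{eq:s1} has mean within $7\theta$ of $|\alpha|^2$.

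Next, $G\psi=\alpha G\varphi+\sqrt{1-|\alpha|^2}\,\zeta$, where $\zeta$ is an independent copy of $G\varphi$. So the first summand in~\eqref{eq:s2} has mean $|\alpha|^2+(1-|\alpha|^2)/\ell$. The second has mean one.

Each summand is nonnegative and is bounded by $1$ or by $\|G\psi\|^2$. The latter is an average of standard exponential variables, so $\E e^{\|G\psi\|^2/2}\le2$. By Lemma~\ref{lem:bern} and a union bound, all the averages are within $\theta$ of their means except with probability $6(3/\theta)^{4M}e^{-c_0\theta^2J}$. Take $c_1=c_0\theta^2/(1+4\log(3/\theta))$.

\section{Proof of Lemma~\ref{lem:poly}}\label{app:poly}
Let $W=\sum_{i=1}^n(\one-VV^\dagger)_i$ be the Hamming weight operator that counts the channel uses lying outside the range of $V$. Its spectrum is contained in $\{0,\dots,n\}$, and $P$ projects onto its kernel. Let $k=\lceil\sqrt n\log n\rceil$, let $T_k$ be the Chebyshev polynomial of degree $k$, and put
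\[
\pi(x)=T_k\Big(\frac{n+1-2x}{n-1}\Big)\Big/T_k\Big(\frac{n+1}{n-1}\Big),\qquad\widetilde P=\pi(W).
\]
Then $\pi(0)=1$. The numerator has modulus at most one on $[1,n]$, and the denominator is at least $\frac12\big(\frac{\sqrt n+1}{\sqrt n-1}\big)^k\ge\frac12e^{2k/\sqrt n}\ge n^2/2$. Hence $\|\widetilde P-P\|\le2/n^2$.

Expand $\one-VV^\dagger$ in the orthogonal basis of the $|B|^2|E|^2$ products of Weyl unitaries on $B$ and $E$. The squared moduli of the coefficients sum to at most one, so the moduli sum to at most $|B||E|$. The roots $x_1,\dots,x_k$ of $\pi$ lie in $[1,n]$, and $\widetilde P=\prod_i(\one-W/x_i)$. Multiplying out gives $\Lambda\le(1+n|B||E|)^k$.

\section{Proof of Corollary~\ref{cor:er}}\label{app:er}
Over $k$ uses, the output consists of a random set $S$ of positions, independent of the input, and the systems $A_S$. Hence $I(K;B^k)\le2qk\log d$. A maximally entangled input has $I(K;B)=2q\log d$ and $H(K|B)=(1-2q)\log d$. For $q>1/2$ this gives $Q(\N)>0$ and $F(r)=2q\log d$, and Theorem~\ref{thm:main}(b) applies.

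Let $q<1/2$. Purify any input on $KA^k$ and measure the purifying system in a basis, with outcome $X$. Given $X$, the state on $KA^k$ is pure. Let $\eta(t)$ be the mean of $H(A_S|X)$ when each position belongs to $S$ independently with probability $t$. The second derivative of $\eta$ is a sum of averaged terms $-I(A_i;A_j|A_{S\setminus\{i,j\}}X)$ with $i\ne j$. So $\eta$ is concave by strong subadditivity. Purity gives $H(K|X)=\eta(1)$ and
\[
\delta\triangleq\eta(1-q)-\eta(q)=H(K|B^kX)\le H(K|B^k).
\]
Concavity gives $\eta(1)\le\eta(1-q)+q\delta/(1-2q)$. Therefore
\[
I(K;B^k|X)=\eta(1)-\delta\le\eta(q)+\frac{q\delta}{1-2q}.
\]
Adding $I(X;B^k)\le qk\log d-\eta(q)$, we obtain
\[
I(K;B^k)\le I(KX;B^k)\le qk\log d+\frac{q}{1-2q}H(K|B^k).
\]
Thus $F(r)\le q\log d+q\min\{\log d,r/(1-2q)\}$. The right side is continuous in $r$, so Theorem~\ref{thm:main}(a) gives the upper bound for all $r\ge0$.

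For $r=0$ the lower bound is Lemma~\ref{lem:cl}. For $r>0$, send maximally entangled inputs on a fraction $\mu<\min\{1,r/((1-2q)\log d)\}$ of the uses. On the other uses send a uniformly random codeword of a capacity-achieving classical erasure code, and keep its index in $K$. By Fano's inequality, the conditional entropy per use tends to $\mu(1-2q)\log d<r$, and the mutual information per use tends to $(1+\mu)q\log d$. Lemma~\ref{lem:ach} completes the proof.

\end{document}
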